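\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sE}{\mathscr{E}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\PP}{\mathbb{P}}
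\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\cPerf}{\overline{\mathrm{Perf}}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\tE}{\widetilde{\mathscr{E}}}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator*{\colim}{colim}

\title{The projectivization formula in arbitrary Tor-amplitude}
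\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiang's projectivization formula and its extension to Grassmannians apply to perfect complexes of Tor-amplitude in $[0,1]$. We determine what happens without this hypothesis. Over a local base, we give a necessary and sufficient condition for the perfect complexes on a derived Grassmannian to admit a nontrivial semiorthogonal decomposition. In positive characteristic the hypothesis on the Tor-amplitude is necessary. In characteristic zero the fibers of the complex may also have homology in higher odd degrees, and we prove a formula in this larger range over any prestack. Finally, in characteristic zero we prove the formula for bounded complexes of vector bundles of any length, after replacing the derived Grassmannian by a proper noncommutative compactification.
\end{abstract}

\maketitle

\section{Introduction}

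Let $\sE$ be a connective complex on a prestack $X$. Jiang \cite{J22a,J22b} introduced the derived projectivization $\PP(\sE)$ and the derived Grassmannians $\Grass(\sE;d)$, which parametrize locally free quotients of $\sE$ of rank one and of rank $d$. If $\sE$ is perfect of Tor-amplitude in $[0,1]$ and of rank $r\ge0$, then there is a semiorthogonal decomposition
\begin{equation}\label{eq:quot}
\Perf(\Grass(\sE;d))=\Big\langle \tbinom ri\text{ copies of }\Perf(\Grass(\sE^\vee[1];d-i))\Big\rangle_{0\le i\le\min\{r,d\}}.
\end{equation}
The case $d=1$ is the projectivization formula, the main theorem of \cite{J22a}. For general $d$ the formula is due to Toda \cite{Tod} (for coherent complexes, over smooth complex varieties), to Jiang \cite{J23} over $\QQ$, and to Jiang and Zong \cite{JZ} over arbitrary bases.

All of these results assume Tor-amplitude in $[0,1]$. Longer complexes do occur, for example in Hecke correspondences on varieties of dimension at least three \cite[\S8]{J22a}. Our main results concern complexes of arbitrary Tor-amplitude:
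\begin{enumerate}[leftmargin=*]
\item Over a local base, we find exactly when $\Perf(\Grass(\sE;d))$ has a nontrivial semiorthogonal decomposition (Theorem \ref{thm:range}).
\item We prove a global formula throughout this range, which in characteristic zero is larger than the range of \eqref{eq:quot} (Theorem \ref{thm:tame}).
\item In characteristic zero, we prove \eqref{eq:quot} for \emph{every} bounded complex of vector bundles of rank $r\ge 0$, in terms of compactified categories (Theorem \ref{thm:compact}).
\end{enumerate}

\subsection{The range of the formula}

\begin{definition}
A connective perfect complex $\sE$ on $X$ is \emph{tame} if for every field-valued point $\Spec\kappa\to X$ we have $\pi_i(\sE\otimes\kappa)=0$ for all even $i\ge2$, and for all $i\geq2$ when $\kappa$ has positive characteristic.
\end{definition}

Complexes of Tor-amplitude in $[0,1]$ are tame. Over $\QQ$, so is $\sO^{\oplus n}\oplus\sO[3]^{\oplus m}$.

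\begin{enumerate}[leftmargin=*]
\item (\textbf{Exact range}; Theorem \ref{thm:range}.) Let $\sE$ be a connective almost perfect complex over a local simplicial commutative ring with residue field $\kappa$. Then $\Perf(\Grass(\sE;d))$ has a nontrivial semiorthogonal decomposition if and only if
\[
\sE\text{ is perfect and tame},\qquad \rank\sE>0,\qquad 0<d<\dim\pi_0(\sE\otimes\kappa).
\]
\item (\textbf{The formula for tame complexes}; Theorem \ref{thm:tame}.) If $\sE$ is tame of rank $r\ge0$ on any prestack $X$, then there is a canonical semiorthogonal decomposition
\[
\Perf(\Grass(\sE;d))=\Big\langle \tbinom ri\text{ copies of }\cK_{r+d-i}\Big\rangle_{0\le i\le\min\{r,d\}},\qquad \cK_r\simeq\Perf(X),
\]
and similarly for $\QCoh$. The category $\cK_{r+e}$ is defined intrinsically, and it plays the role of $\Perf(\Grass(\sE^\vee[1];e))$; see Proposition \ref{prop:two} and Theorem \ref{thm:compact}(3).
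\end{enumerate}
Thus, outside the tame range, no choice of components can make a formula like \eqref{eq:quot} true for $\Grass(\sE;d)$ itself.

\subsection{Complexes of any length}

Nevertheless the formula survives once $\Grass(\sE;d)$ is compactified. Let $X$ be a quasi-compact, quasi-separated derived scheme over $\QQ$, and let $\sE$ be a bounded complex of vector bundles $\sE_i$, in arbitrary degrees. In \S\ref{sec:compact} we construct a category $\cPerf(\sE;d)$, proper over $X$, with the following properties.
\begin{enumerate}[leftmargin=*]
\item (\textbf{Semiorthogonal decompositions}.) If $r=\rank\sE\ge0$, then
\[
\cPerf(\sE;d)=\Big\langle \tbinom ri\text{ copies of }\cPerf(\sE^\vee[1];d-i)\Big\rangle_{0\le i\le\min\{r,d\}}.
\]
\item (\textbf{Compactification}.) If $\sE_i=0$ for $i<0$, then $\Perf(\Grass(\sE;d))$ is a Verdier quotient of $\cPerf(\sE;d)$, up to direct summands. The two categories agree if also $\sE_i=0$ for all even $i>0$. In particular, for two-term complexes we recover \eqref{eq:quot}.
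\item (\textbf{Serre's theorem}.) The generalized Serre theorem of \cite{J22a} holds in $\cPerf(\sE;1)$ for complexes of any length (Corollary \ref{cor:serre}).
\end{enumerate}
Informally, if $\sE$ has even terms of positive degree, then the structure sheaf of $\PP(\sE)$ has polynomial generators of positive degree. These are coordinates on an affine chart of a larger projective space, and we add the points at infinity.

\begin{remark}
The category $\cPerf(\sE;d)$ depends on the chosen complex of vector bundles and not only on its quasi-isomorphism class (Example \ref{eg:depends}). We construct it only in characteristic zero. Theorems \ref{thm:tame} and \ref{thm:range} hold in all characteristics.
\end{remark}

\subsection{Applications}
In \S\ref{sec:app} we show that the components of \eqref{eq:quot} cannot be decomposed further over $X$, except along connected components. We also show that the decomposition for nested Hilbert schemes of points on surfaces has no analogue in higher dimensions, and that it reappears after compactification.

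\subsection{Related works}
The flag functors of \S\ref{sec:tame} are those of Jiang and Zong \cite{JZ}, who study their joint kernel under the name of the vacuum category. For two-term complexes the results of \S\ref{sec:tame} are due to the authors cited above. We give a direct proof that also covers tame complexes. It follows the strategy of \cite[\S7.2]{J22a} and the use of windows in \cite{Tod}.

Kawatani and Okawa \cite{KO} proved that sections of the canonical bundle obstruct semiorthogonal decompositions, and that such decompositions are rigid under connected groups. For singular and relative versions, see \cite{LS,Ok}. Proposition \ref{prop:KO} adapts their first argument. Proposition \ref{prop:hopf} combines their rigidity principle with an argument modelled on the theory of Hopf modules.

Our compactification is a graded Tate construction, a device used for matrix factorizations and loop spaces in \cite{Pr,BN,Ch}. Brown and Sridhar \cite{BS} prove a related version of Orlov's theorem for Gorenstein dg algebras over a field.

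\subsection{Notations and conventions}
We use the conventions of \cite{J22a}: grading is homological, and all functors, including $\Sym$, are derived. Ranks of perfect complexes are assumed constant. We write $\Map$ for mapping spectra. In a semiorthogonal decomposition $\langle\cA,\cB\rangle$ we have $\Map(\cB,\cA)=0$, and the decomposition is \emph{nontrivial} if $\cA$ and $\cB$ are both nonzero. We abbreviate ``quasi-compact and quasi-separated'' to qcqs, and omit obvious pullbacks.

We use freely the following facts from \cite[Theorem 3.7]{J22a}. Pushforward along a qcqs relative derived scheme preserves colimits and satisfies base change and the projection formula. If $f$ is proper and quasi-smooth, then $f_*$ preserves perfect complexes, and $f^*$ has a left adjoint $f_!$, compatible with base change, with $f_!F=(f_*F^\vee)^\vee$ for perfect $F$.

\section{Semiorthogonal decompositions for tame complexes}\label{sec:tame}

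In this section $X$ is a prestack, $\sE$ is tame of rank $r\ge0$, and $\D$ is either $\Perf$ or $\QCoh$. We state the decomposition in \S\ref{sec:flag} and prove it in \S\ref{sec:local}. In \S\ref{sec:two} we identify its components for two-term complexes.

\subsection{The flag functors}\label{sec:flag}
Write $G_d=\Grass(\sE;d)$, with universal quotient $\sE\to Q_d$. Let $\Fl_d$ be the derived flag scheme of quotients $\sE\to Q_{d+1}\to Q_d$, and put $L=\ker(Q_{d+1}\to Q_d)$. By \cite[\S4.3]{J22b}, the map $p\colon\Fl_d\to G_d$ is the derived projectivization of $\fib(\sE\to Q_d)$, with $L=\sO(1)$. The map $q\colon \Fl_d\to G_{d+1}$ is the $\PP^d$-bundle of lines in $Q_{d+1}$, with $L=\sO(-1)$. Consider the functors
\[
\Psi_s(F)=p_*\big(L^{-s}\otimes q^*(F\otimes\det Q_{d+1}^{-1})\big),\qquad
\Psi_s^L(F)=\det Q_{d+1}\otimes q_!(L^{s}\otimes p^*F).
\]
Then $\Psi_s^L$ is left adjoint to $\Psi_s$. Both functors preserve colimits, are $\QCoh(X)$-linear and commute with base change. Both preserve perfect complexes; for $\Psi_s$ this follows from \eqref{eq:koszul} below. For $0\le s\le r$, set
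\[
\cW^s_d=\{F\in\D(G_d):\Psi_t^LF=0\text{ for }0\le t<s\},\qquad \cK_d=\cW_d^r .
\]

\begin{theorem}\label{thm:tame}
For every subset $I=\{i_1<\dots<i_j\}$ of $\{0,\dots,r-1\}$, the functor
$\Psi_I=\Psi_{i_1}\circ\dots\circ\Psi_{i_j}\colon\cK_{d+j}\to\D(G_d)$
is fully faithful, and there is a semiorthogonal decomposition
\[
\D(G_d)=\big\langle\Psi_I(\cK_{d+|I|})\big\rangle_{I\subseteq\{0,\dots,r-1\}} .
\]
Here $I$ precedes $I'$ if the least element of their symmetric difference lies in $I$. Moreover, $\cK_d=0$ for $d<r$, and $F\mapsto F\otimes\det Q_r^{\,r}$ is an equivalence $\D(X)\simeq\cK_r$.
\end{theorem}

Putting $i=r-|I|$ gives the form stated in the introduction.

\subsection{The local situation}\label{sec:local}
Let $\sV$ be a vector bundle of rank $a$. On its complete flag bundle, let $L_1,\dots,L_a$ be the tautological line bundles, where $L_1$ is a quotient and $L_a$ is a subbundle of $\sV$. For $\chi\in\ZZ^a$, let $\bS^\chi(\sV)$ be the pushforward of $\bigotimes_tL_t^{\chi_t}$. If $\chi$ is non-increasing, this is the usual Schur bundle, by Kempf's vanishing theorem. Put $b_t(\chi)=\chi_t+a-t$. The next lemma replaces Bott's theorem over $\ZZ$.

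\begin{lemma}\label{lem:bott}
\begin{enumerate}[leftmargin=*]
\item If all $b_t(\chi)$ lie in a given interval, then $\bS^\chi(\sV)$ is a finite extension of shifts of bundles $\bS^\mu(\sV)$, with $\mu$ non-increasing and all $b_t(\mu)$ in that interval.
\item Let $\sV$ have rank $c+a$. Suppose that $-a\le\chi_t\le0$ for $t\le c$, that $0\le\chi_t\le c$ for $t>c$, and that $\sum\chi_t\ne0$. Then $\bS^\chi(\sV)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work equivariantly for the general linear group over $\ZZ$. For (1), we use induction on $\sum b_t^2$, and then on the number of pairs $t<t'$ with $b_t<b_{t'}$. If $\chi$ is not non-increasing, choose $t$ with $b_t\le b_{t+1}$, and push forward first along the $t$-th $\PP^1$-fibration. If $b_t=b_{t+1}$, we get zero. Otherwise we get a vector bundle in cohomological degree one. Its pullback is filtered by the line bundles whose $b$-sequences arise by replacing $(b_t,b_{t+1})$ with
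\[
(b_{t+1}-k,\ b_t+k),\qquad 0\le k<b_{t+1}-b_t .
\]
For $k>0$ the sum of squares drops, and for $k=0$ the number of pairs drops. All entries stay in the interval. This proves (1).

In (2), all $b_t(\chi)$ lie in $[0,c+a-1]$. By (1), $\bS^\chi(\sV)$ is an extension of shifts of the trivial representation. But scalars act on it with weight $\sum\chi_t\neq0$, so it vanishes.
\end{proof}

Now let $X$ be affine. Choose a map $V=\sO^{\oplus n}\to\sE$ that is surjective on $\pi_0$, and let $W$ be its fiber. At a point $\Spec\kappa\to X$ we have $\pi_i(W\otimes\kappa)=\pi_{i+1}(\sE\otimes\kappa)$ for $i\ge1$. By tameness, $W\otimes\kappa$ lies in even degrees, and in degree zero if $\kappa$ has positive characteristic. Its total dimension is therefore $n-r$, so $n\ge r$, and $\Sym(W[1]\otimes\kappa)$ is an exterior algebra on $n-r$ generators. Nakayama's lemma gives
\begin{equation}\label{eq:finite}
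\Sym^k(W[1])=0\qquad\text{for }k>n-r .
\end{equation}
This is the only consequence of tameness that we need.

The scheme $G_d$ is the derived zero locus of $W\to Q_d$ in $\Grass(V;d)$. Put $N=\ker(V\to Q_d)$ and $a=n-d$. Then $\fib(\sE\to Q_d)=\cofib(W\to N)$, so $\Fl_d$ is the derived zero locus of $W\to L$ in $\PP(N)$.

The structure sheaf of the derived zero locus of a cosection $M\to\sO$ is the colimit of the objects $\Sym^k\cofib(M\to\sO)$. It thus has an exhaustive increasing filtration with graded pieces $\Sym^k(M[1])$; see \cite[\S2.6, \S4.1]{J22a}. So on $\PP(N)$ the complex $\sO_{\Fl_d}$ has a finite filtration, starting with $\sO_{\PP(N)}$, with graded pieces
\begin{equation}\label{eq:koszul}
\Sym^k(W[1])\otimes L^{-k},\qquad 0\le k\le n-r .
\end{equation}

Let $\cT^s_d\subseteq\D(G_d)$ be generated by the bundles $\bS^\mu(N^\vee)$ with $d\ge\mu_1\ge\dots\ge\mu_a\ge s$. Here ``generated'' refers to thick subcategories if $\D=\Perf$, and to localizing subcategories if $\D=\QCoh$. The condition on $\mu$ says that all $b_t(\mu)$ lie in $[s,n-1]$. For $a=0$ the only generator is $\sO$. The bundles with $s=0$ generate the derived category of the Grassmannian over $\ZZ$ \cite{Ef}, and $G_d$ is affine over that Grassmannian. Hence $\cT^0_d=\D(G_d)$.

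\begin{lemma}\label{lem:key}
Let $0\le s<r$.
\begin{enumerate}[leftmargin=*]
\item $\Psi_s^L(\cT^{s+1}_d)=0$ and $\Psi_s^L(\cT^s_d)\subseteq\cT^{s+1}_{d+1}$.
\item $\Psi_s(\cT^{s+1}_{d+1})\subseteq\cT^s_d$, and the counit $\Psi_s^L\Psi_s\to\id$ is an equivalence on $\cT^{s+1}_{d+1}$.
\item For $F\in\cT^s_d$, the fiber of the unit $F\to\Psi_s\Psi_s^LF$ lies in $\cT_d^{s+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $d\ge n$, then $G_{d+1}$ is empty and there is nothing to prove. Let $a\ge1$, and put $N'=\ker(N\to L)$. On $\Fl_d$ this bundle is pulled back from $G_{d+1}$, and $\det N'=\det Q_{d+1}^{-1}$. Let $F=\bS^\mu(N^\vee)$ be a generator of $\cT^s_d$. Put $\nu=(\mu_1,\dots,\mu_{a-1})$ and
\[
F'=\bS^\nu(N'^\vee)\otimes\det N'^\vee .
\]
As $\mu$ runs through the weights with $\mu_a=s$, the bundle $F'$ runs through the generators of $\cT^{s+1}_{d+1}$. (For $a=1$ this uses $s\le r-1\le d$.)

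The sequence $0\to L^{-1}\to N^\vee\to N'^\vee\to0$ gives a filtration of $p^*F$ with graded pieces $M_t\otimes L^{-t}$, for $\mu_a\le t\le\mu_1$. Each $M_t$ is pulled back from $G_{d+1}$, and $M_{\mu_a}=\bS^\nu(N'^\vee)$. Now $q_!(L^{s-t})=(q_*L^{t-s})^\vee$ is $\sO$ for $t=s$, and vanishes for $1\le t-s\le d$. Hence $\Psi_s^LF=0$ if $\mu_a>s$, and $\Psi_s^LF\simeq F'$ if $\mu_a=s$. This proves (1).

Let $\mu_a=s$. By \eqref{eq:koszul}, the complex $\Psi_sF'$ has a filtration with graded pieces
\[
\Sym^k(W[1])\otimes\bS^{(\nu,\,s+k)}(N^\vee),\qquad 0\le k\le n-r .
\]
The piece with $k=0$ is $F$. For $k\ge1$, all entries of $b(\nu,s+k)$ lie in $[s+1,n-1]$, because $s\le r-1$. By Lemma \ref{lem:bott} these pieces lie in $\cT^{s+1}_d$. We obtain a fiber sequence
\begin{equation}\label{eq:mut}
C\to F\to\Psi_sF',\qquad C\in\cT^{s+1}_d .
\end{equation}
Therefore $\Psi_sF'\in\cT^s_d$ and $\Psi_s^L\Psi_sF'\simeq F'$. Since $F'$ lies in the image of $\Psi_s^L$, the counit at $F'$ is a split epimorphism. Its source and target are vector bundles of the same rank, so it is an equivalence. This proves (2).

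Finally, the unit is an equivalence on $\Psi_sF'$ by (2), and it has fiber $C$ on $C$ by (1). So (3) follows from \eqref{eq:mut}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
For affine $X$, induction on $s$ using Lemma \ref{lem:key}(1) and (3) gives
\begin{equation}\label{eq:WT}
\cW^s_d=\cT^s_d\qquad(0\le s\le r).
\end{equation}
For general $X$, membership in $\cW^s_d$ can be tested after pullback to affine schemes over $X$. Thus Lemma \ref{lem:key} holds over $X$ with $\cW$ in place of $\cT$. It says that $\Psi_s$ is fully faithful on $\cW^{s+1}_{d+1}$, and that
\[
\cW_d^s=\big\langle\Psi_s(\cW^{s+1}_{d+1}),\ \cW^{s+1}_d\big\rangle .
\]
Iterating from $s=0$ to $s=r-1$ gives the decomposition.

The remaining assertions are also local. If $d<r$, then $a\ge1$ and $\cT^r_d$ has no generators. If $d=r$, its only generator is $\det Q_r^{\,r}$. It therefore suffices to show that $\sO_X\to\pr_*\sO_{G_r}$ is an equivalence.

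On $\Grass(V;r)$, filter $\sO_{G_r}$ by the complexes $\Sym^k(W[1]\otimes Q_r^\vee)$. On the complete flag bundle these are filtered by the complexes $\bigotimes_{t\le r}\Sym^{k_t}(W[1])\otimes L_t^{-k_t}$ with $\sum k_t=k$. By \eqref{eq:finite} we may assume that each $k_t\le n-r$. For $k>0$ the pushforward then vanishes by Lemma \ref{lem:bott}(2).
\end{proof}

\subsection{Two-term complexes}\label{sec:two}
Suppose that $\sE$ has Tor-amplitude in $[0,1]$. Let $Z$ be Jiang's incidence locus \cite{J23}. It parametrizes sequences $S[1]\to\sE\to Q$ with a nullhomotopy of the composite, where the first map is dual to a point of $\Grass(\sE^\vee[1];e)$ and the second is a point of $G_{r+e}$. The projections $u\colon Z\to G_{r+e}$ and $v\colon Z\to\Grass(\sE^\vee[1];e)$ are derived Grassmannians of two-term complexes. In particular, they are proper and quasi-smooth. The next result is known (see \cite{J23,JZ}); we prove it in our normalization.

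\begin{proposition}\label{prop:two}
The functor $F\mapsto u_*v^*F\otimes\det Q_{r+e}^{\,r}$ is an equivalence $\D(\Grass(\sE^\vee[1];e))\simeq\cK_{r+e}$.
\end{proposition}

\begin{proof}
We first prove an auxiliary claim. Let $\phi\colon T\to V$ be a map of vector bundles of ranks $a$ and $a+c$ on a base $B$. Let $f\colon\Grass(\cofib\phi;c)\to B$ be the space of factorizations of $\phi$ through a subbundle $N\subseteq V$ of rank $a$. Let $M$ be the Schur or Weyl functor of a partition $\mu$ with $\mu_1\le c$.
\begin{itemize}
\item[$(*)$] The natural map $M(T)\to f_*M(N)$ is an equivalence.
\end{itemize}
By base change, we may assume that $B$ is the space of $(a+c)\times a$ matrices over $\ZZ$. The case $c=0$ is trivial, so let $c\ge1$. The Koszul complex filters $f_*M(N)$ by the objects
\[
\sO_B\otimes\Gamma\big(\Grass(\ZZ^{a+c};c),\ M(N)\otimes\textstyle\bigwedge^k(Q^\vee)^{\oplus a}\big)[k].
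\]
By Lemma \ref{lem:bott}(2), only $k=|\mu|$ contributes. Hence $f_*M(N)$ is pulled back from $\Spec\ZZ$. The map in $(*)$ is an equivalence on the open set where $\phi$ has rank $a$, and this set contains a $\ZZ$-point. So $(*)$ is a map of free modules of equal rank. It is invertible outside a closed set of codimension $c+1\ge2$, and hence everywhere. This proves $(*)$.

The proposition is local on $X$, so let $\sE=\cofib(W\to V)$ with $W$ and $V$ free. Then $Z$ parametrizes factorizations $W\to T\to N\to V$, where $T$ is a quotient bundle of $W$, $N$ is a subbundle of $V$, and both have rank $a=n-r-e$. (If $a<0$, all the spaces are empty.) Applying $(*)$ to $N^\vee\to W^\vee$ and to $T\to V$, we get
\[
u_*\bS^\mu(T^\vee)\simeq\bS^\mu(N^\vee),\qquad v_!\,\bS^\mu(N^\vee)\simeq\bS^\mu(T^\vee)\qquad(e\ge\mu_1\ge\dots\ge\mu_a\ge0).
\]
The bundles $\bS^\mu(T^\vee)$ generate $\D(\Grass(\sE^\vee[1];e))$. As in Lemma \ref{lem:key}(2), the counit on them is a split epimorphism between isomorphic vector bundles, hence an equivalence. So $u_*v^*$ is fully faithful. After twisting by $\det Q_{r+e}^{\,r}$, its image is $\cT^r_{r+e}=\cK_{r+e}$.
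\end{proof}

\section{Indecomposability}\label{sec:indec}

In this section we prove the converse of Theorem \ref{thm:tame}.

\begin{theorem}\label{thm:range}
Let $R$ be a local simplicial commutative ring with residue field $\kappa$. Let $\sE$ be a connective almost perfect $R$-module, and let $d\ge0$. Then $\Perf(\Grass(\sE;d))$ has a nontrivial semiorthogonal decomposition if and only if
\begin{equation}\label{eq:cond}
\sE\text{ is perfect and tame},\qquad\rank\sE>0,\qquad0<d<\dim\pi_0(\sE\otimes\kappa).
\end{equation}
\end{theorem}

We use the following standard form of base change; compare \cite{Kuz}. Let $\pr\colon Y\to X$ be a map of qcqs derived schemes. Let $\Perf(Y)=\langle\cA,\cB\rangle$ be \emph{$X$-linear}, meaning that both components are stable under tensoring with $\Perf(X)$. This is automatic if $X$ is affine.

For an affine $X'\to X$, the pullbacks of $\cA$ and $\cB$ then generate the components of a semiorthogonal decomposition of $\Perf(Y\times_XX')$, and the projection functors commute with pullback. Indeed, semiorthogonality means that $\pr_*(B^\vee\otimes A)=0$ for $A\in\cA$ and $B\in\cB$, which is stable under base change. The pullbacks generate because $X'\to X$ is quasi-affine.

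\subsection{The case of a field}
Let $\kappa$ be algebraically closed, and write $\sE=V\oplus F$ with $V=\pi_0\sE$ and $F=\tau_{\ge1}\sE$. Put $n=\dim V$, and let $0\le d\le n$. Let $G=\Grass(V;d)$, with universal quotient $Q$. A point of $Y=\Grass(\sE;d)$ is a pair consisting of a surjection $\varpi\colon V\to Q$ and a map $\varphi\colon F\to Q$. So
\[
Y=\Spec_G\Sym(F\otimes Q^\vee).
\]
The projection $Y\to G$ is a homeomorphism. Put $\Lambda=\Sym_\kappa(F)$ and $\Lambda_*=\pi_*\Lambda$, so that $\Lambda_0=\kappa$.

\begin{lemma}\label{lem:sym}
If $\Lambda_*$ is finite-dimensional, then $\sE$ is perfect and tame.
\end{lemma}

\begin{proof}
The complex $F$ is a summand of $\Lambda$, so it is perfect. If $\kappa[i]$ is a summand of $F$, then $\pi_*\Sym(\kappa[i])=H_*(K(\ZZ,i);\kappa)$ is a tensor factor of $\Lambda_*$ \cite{DP}. This factor is infinite-dimensional for even $i\ge2$, and for all $i\ge2$ in positive characteristic \cite{Ca}.
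\end{proof}

Fix a semiorthogonal decomposition $\Perf(Y)=\langle\cA,\cB\rangle$. For $y\in G(\kappa)$, let $Y_y$ be the fiber of $Y\to G$, and let $P_y=\sO_{Y_y}$. This is a perfect complex on $Y$. Let
\[
B_y\to P_y\to A_y\qquad(B_y\in\cB,\ A_y\in\cA)
\]
be its decomposition.

\begin{lemma}\label{lem:crit}
If $B_y$ vanishes on a punctured neighborhood of $y$ for every $y\in G(\kappa)$, then the decomposition is trivial.
\end{lemma}

\begin{proof}
The complex $B_y^\vee\otimes A_y$ has no cohomology. By assumption it is the sum of a complex supported at $y$ and a complex supported away from $y$. The first summand is supported in an affine open set and has no cohomology, so it is zero. Hence one of $A_y$, $B_y$ vanishes near $y$. Its support is then disjoint from that of $P_y$, so the map between it and $P_y$ is zero. It follows that $P_y$ is a summand of the other one. Thus $P_y\in\cA$ or $P_y\in\cB$.

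Let $A$ and $B$ be the components of a generator of $\Perf(Y)$. They generate $\cA$ and $\cB$, and their supports are closed and cover $G$. If $P_y\in\cA$, then $\Map(B,P_y)=0$, so $y\notin\supp B$. If $P_y\in\cB$, then $\Map(P_y,A)=0$. Since $P_y^\vee$ is a shift of $P_y$, this gives $y\notin\supp A$. So the two supports are disjoint. As $G$ is connected, $A=0$ or $B=0$.
\end{proof}

\begin{proposition}\label{prop:hopf}
If $\Lambda_*$ is infinite-dimensional, then the decomposition is trivial.
\end{proposition}

\begin{proof}
Let $y\ne y'$ be points of $G(\kappa)$. Let $M$ be the homotopy of the fiber of $B_y$ at the point $(\varpi_{y'},0)$ of $Y$. This is a finite-dimensional graded vector space. By Lemma \ref{lem:crit}, it suffices to show that $M=0$.

\emph{Step 1: a translation.} Choose $w\in V$ with $\varpi_{y'}(w)=0$ and $\varpi_y(w)\ne0$. Choose $\theta\in Q_y^\vee$ with $\theta(\varpi_y(w))=1$. Let $H=\Spec\Lambda$ be the additive group of maps $h\colon F\to\sO$, and let $\Delta\colon\Lambda_*\to\Lambda_*\otimes\Lambda_*$ be its comultiplication. Consider the automorphism
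\[
\tau\colon Y\times H\to Y\times H,\qquad(\varpi,\varphi,h)\mapsto(\varpi,\ \varphi+\varpi(w)h,\ h).
\]
It has the following properties.
\begin{enumerate}[label=(\alph*)]
\item It commutes with the projection to $G\times H$, and restricts to the identity on $Y\times\{0\}$.
\item It fixes the section $\iota\colon H\to Y\times H$, $h\mapsto(\varpi_{y'},0,h)$.
\item Let $\theta\colon Y_y\to H$ also denote the map $\varphi\mapsto\theta\circ\varphi$. Then $\theta\circ\tau=\theta+h$ on $Y_y\times H$.
\end{enumerate}

\emph{Step 2: rigidity.} We use a subscript $H$ for base change along $H\to\Spec\kappa$. Let $A\in\cA$. By (a), the $\cB_H$-component of $\tau^*A_H$ is a perfect complex whose restriction to $Y\times\{0\}$ is zero. The spaces $Y\times\{0\}$ and $Y\times H$ have the same points, so this component is zero. The same argument applies to $\cB$, and to $\tau^{-1}$. Thus $\tau^*$ preserves $\cA_H$ and $\cB_H$, and commutes with the projection functor onto $\cB_H$.

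\emph{Step 3: the action of functions.} Through $\theta$, the ring $\Lambda_*$ acts on $P_y$. By functoriality of the projection it acts on $B_y$, and hence on $M$. Denote this action by $\alpha\colon\Lambda_*\to\End(M)$. In the same way, $\Lambda_*\otimes\Lambda_*$ acts on $(P_y)_H$ through $(\theta,\id_H)$, and hence on $\iota^*(B_y)_H=M\otimes\Lambda$. The projection functor is $\Lambda$-linear and compatible with base change. So this second action is
\[
\alpha\otimes\id\colon\Lambda_*\otimes\Lambda_*\to\End(M)\otimes\Lambda_* .
\]
By (a) there is a canonical equivalence $\tau^*(P_y)_H\simeq(P_y)_H$. By (c), it carries the pullback of multiplication by $x\otimes1$ to multiplication by $\Delta(x)$, for $x\in\Lambda_*$. Apply the projection onto $\cB_H$, using Step 2, and then apply $\iota^*$, using (b). We find that
\begin{equation}\label{eq:conj}
\alpha(x)\otimes1\quad\text{and}\quad(\alpha\otimes\id)\Delta(x)\quad\text{are conjugate in }\End(M)\otimes\Lambda_* .
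\end{equation}

\emph{Step 4: conclusion.} Since $\End(M)$ is finite-dimensional and $\Lambda_*$ is not, there is a homogeneous $x\ne0$ with $\alpha(x)=0$. By \eqref{eq:conj}, $(\alpha\otimes\id)\Delta(x)=0$. On the other hand, $\Delta(x)-1\otimes x$ lies in $\Lambda_{>0}\otimes\Lambda_*$. So the component of $(\alpha\otimes\id)\Delta(x)$ in $\End(M)_0\otimes\Lambda_*$ is $\id_M\otimes x$. Therefore $M=0$.
\end{proof}

\begin{proposition}\label{prop:KO}
If $\sE$ is perfect and tame of rank $r\le0$, then the decomposition is trivial.
\end{proposition}

\begin{proof}
The complex $F$ lies in odd degrees and has total dimension $m=n-r$. The algebra $\Sym(F\otimes Q^\vee)$ is a tensor product of exterior algebras, and its top piece is a shift of $\det Q^{-m}$. Multiplication into the top piece is a perfect pairing. Hence the dualizing complex of $Y$ is a shift of $\omega_G\otimes\det Q^m\simeq\det Q^{-r}$. By Serre duality, $\Map(B_y,A_y)=0$ implies that
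\[
\Map(A_y,\ B_y\otimes\det Q^{-r})=0 .
\]
Since $r\le0$, the bundle $\det Q^{-r}$ has a section $s$ with $s(y)\ne0$. The connecting map $A_y\to B_y[1]$ becomes zero after multiplication by $s$. It is therefore zero on the open set $\{s\ne0\}$, and $B_y$ is a summand of $P_y$ there. Now apply Lemma \ref{lem:crit}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:range}}
Suppose that there is a nontrivial decomposition. The scheme $\Grass(\sE;d)$ is proper over $R$, so every nonzero perfect complex on it has nonzero restriction to the geometric closed fiber. The induced decomposition of that fiber is thus nontrivial. By Lemma \ref{lem:crit}, the Grassmannian $G$ is not a point, so $0<d<n$. By Proposition \ref{prop:hopf} and Lemma \ref{lem:sym}, the complex $\sE\otimes\kappa$ is perfect and tame. By Proposition \ref{prop:KO}, it has positive rank.

The minimal free resolution of $\sE$ has $\dim\pi_i(\sE\otimes\kappa)$ generators in degree $i$. Hence $\sE$ is perfect. It is also tame, because $R$ is a $\QQ$-algebra if $\kappa$ has characteristic zero. This proves \eqref{eq:cond}.

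Conversely, assume \eqref{eq:cond}. In \S\ref{sec:local} take $n=\dim\pi_0(\sE\otimes\kappa)$. For $r\le d'\le n$, the scheme $G_{d'}$ is nonempty, and $\cK_{d'}$ contains a line bundle by \eqref{eq:WT}. So the component of Theorem \ref{thm:tame} indexed by $I$ is nonzero whenever
\[
\max\{0,r-d\}\le|I|\le\min\{r,n-d\}.
\]
If $n>r$, this interval has length $\min\{r,n-d,d,n-r\}\ge1$. If $n=r$, there are $\binom rd\ge2$ such subsets. In both cases at least two components are nonzero. \qed

\begin{corollary}\label{cor:global}
Let $X$ be a qcqs derived scheme, and let $\sE$ be connective and almost perfect. Suppose that \eqref{eq:cond} fails for $\sE\otimes\kappa(x)$ at every point $x\in X$. Then every $X$-linear decomposition $\Perf(\Grass(\sE;d))=\langle\cA,\cB\rangle$ comes from a decomposition of $\Grass(\sE;d)$ into two disjoint open subsets.
\end{corollary}

\begin{proof}
Let $A$ and $B$ be the components of a generator. By Theorem \ref{thm:range}, one of them vanishes on each fiber over $X$. So their supports are disjoint closed sets which cover $\Grass(\sE;d)$.
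\end{proof}

\section{Compactified derived Grassmannians}\label{sec:compact}

In this section $X$ is a qcqs derived scheme over $\QQ$. We first fold a complex of any length on $X$ into a two-term complex on a higher stack over $X$. We then define the compactification and compare it with $\Grass(\sE;d)$.

\subsection{Folding a complex}
Let $\fB$ be the classifying stack of the group stack $B\GG_a\rtimes\GG_m$ over $\QQ$. Quasi-coherent sheaves on $\fB$ are graded mixed complexes, and these are equivalent to complete filtered complexes. We use this in the following form; see \cite[\S1.2--1.3]{TV} and \cite[\S3.2--3.3]{Ra}.

\begin{itemize}[leftmargin=*]
\item[] For a derived scheme $S$ over $\QQ$, there is a natural symmetric monoidal equivalence between $\QCoh(S\times\fB)$ and the category of increasing filtrations $(M_j)_{j\in\ZZ}$ in $\QCoh(S)$ with $\lim_{j\to-\infty}M_j=0$, equipped with the completed tensor product. Pullback to $S\times B\GG_m$ sends $M$ to the graded object with $\gr_jM[-2j]$ in weight $j$.
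\end{itemize}

Put $\Tot M=\colim_jM_j$ and $M\langle k\rangle_j=M_{j+k}$. The transition maps define a natural map $\beta\colon M\to M\langle1\rangle$. We have $\Gamma(S\times\fB,M)=\Gamma(S,M_0)$. If $S$ is quasi-compact, then the perfect complexes on $S\times\fB$ are the finite filtrations by perfect complexes.

We call $M$ \emph{bounded below} if $M_j=0$ for $j\ll0$. By completeness, this can be tested on $\gr M$. No completion is needed for tensor products of bounded below objects, or for colimits with a uniform bound. So $\Tot$ commutes with these operations.

\begin{definition}
A \emph{resolved complex} on $X$ is a perfect complex $\sE$ with a finite increasing filtration $\sigma_{\le i}\sE$ whose $i$-th graded piece is $\sE_i[i]$, where $\sE_i$ is a vector bundle.
\end{definition}

A bounded complex of vector bundles is resolved by its brutal truncations. Every perfect complex on an affine derived scheme or on a quasi-projective scheme admits a resolution, with $\sE_i=0$ for $i<0$ if the complex is connective. If $\sE$ is resolved, then so is $\sE^\vee[1]$, with $\sE_{1-i}^\vee$ in degree $i$.

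\begin{construction}\label{constr:fold}
For a resolved complex $\sE$, let $\tE\in\Perf(X\times\fB)$ be the filtration $\tE_j=\sigma_{\le2j+1}\sE$. Then $\Tot\tE=\sE$. The pullback of $\tE$ along the cover $X\to X\times\fB$ is
\[
\bigoplus_j\cofib(\sE_{2j+1}\to\sE_{2j}).
\]
Hence \emph{$\tE$ has Tor-amplitude in $[0,1]$}, and it has the same rank as $\sE$. Applied to $\sE^\vee[1]$, the construction gives $\tE^\vee[1]$.

Let $\overline G=\Grass(\tE;d)$, with its proper quasi-smooth projection $\pr\colon\overline G\to X\times\fB$. We define $\cPerf(\sE;d)$ to be the idempotent completion of the category obtained from $\Perf(\overline G)$ by inverting $\beta$. The mapping spectrum from $M$ to $M'$ in it is
\begin{equation}\label{eq:maps}
\overline{\Map}(M,M')=\colim_k\Map(M,M'\langle k\rangle)=\Gamma\big(X,\ \Tot\pr_*(M^\vee\otimes M')\big).
\end{equation}
The complex $\Tot\pr_*(M^\vee\otimes M')$ is perfect, so $\cPerf(\sE;d)$ is proper over $X$. Note that $\cPerf(\sE;0)=\Perf(X)$.
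\end{construction}

\subsection{The decomposition and the comparison}

\begin{theorem}\label{thm:compact}
Let $\sE$ be a resolved complex of rank $r$ on $X$, and let $d\ge0$.
\begin{enumerate}[leftmargin=*]
\item If $r\ge0$, there is an $X$-linear semiorthogonal decomposition
\[
\cPerf(\sE;d)=\Big\langle\tbinom ri\text{ copies of }\cPerf(\sE^\vee[1];d-i)\Big\rangle_{0\le i\le\min\{r,d\}},
\]
ordered as in Theorem \ref{thm:tame}.
\item If $\sE_i=0$ for $i<0$, there is an $X$-linear functor $\rho\colon\cPerf(\sE;d)\to\Perf(\Grass(\sE;d))$ which identifies its target with the idempotent completion of $\cPerf(\sE;d)/\ker\rho$.
\item If moreover $\sE_i=0$ for all even $i>0$, then $\rho$ is an equivalence. For $r\ge0$ it identifies the decomposition in (1) with that of Theorem \ref{thm:tame}. In particular, $\cK_{r+e}\simeq\cPerf(\sE^\vee[1];e)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), apply Theorem \ref{thm:tame} and Proposition \ref{prop:two} to the two-term complex $\tE$ on the prestack $X\times\fB$. All the functors involved are linear over $\Perf(X\times\fB)$, so they commute with $\langle1\rangle$ and $\beta$. By \eqref{eq:maps}, full faithfulness and semiorthogonality survive the inversion of $\beta$. Generation clearly survives as well.

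For (2), write $Y=\Grass(\sE;d)$ and $G=\Grass(\sE_0;d)$. Give $\sE_0$ the filtration concentrated in weight zero, so that there is a map $\sE_0\to\tE$. Let $\jmath\colon U\to\overline G$ be the open locus where the composite $\sE_0\to\tE\to Q$ is surjective.

\emph{Step 1: the open part.} Both $U\to G\times\fB$ and $Y\to G$ classify extensions of the map $\sE_0\to Q$. They are therefore the relative spectra of
\[
\widetilde\sA=\Sym(\tE\otimes Q^\vee)\otimes_{\Sym(\sE_0\otimes Q^\vee)}\sO
\qquad\text{and}\qquad
\sA=\Sym(\sE\otimes Q^\vee)\otimes_{\Sym(\sE_0\otimes Q^\vee)}\sO .
\]
Over $\QQ$, the functor $\Sym$ is the free commutative algebra functor. All the filtrations here vanish in negative weights. Hence $\widetilde\sA$ vanishes in negative weights, and $\Tot\widetilde\sA\simeq\sA$.

A perfect complex $M$ on $U$ is a dualizable $\widetilde\sA$-module. Over an affine open subset of $G$, its pullback to $B\GG_m$ is a dualizable, hence compact, graded module over a non-negatively graded ring. So $M$ is bounded below. It follows that $\Tot$ defines a symmetric monoidal functor $\Perf(U)\to\Perf(Y)$ which inverts $\beta$. Moreover,
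\begin{equation}\label{eq:open}
\colim_k\Map_U(M,M'\langle k\rangle)=\Gamma\big(G,\Tot(M^\vee\otimes M')\big)=\Map_Y(\Tot M,\Tot M').
\end{equation}
Define $\rho=\Tot\circ\jmath^*$. Its image contains the tensor products of Schur bundles of $Q$ with objects of $\Perf(X)$. These generate $\Perf(G)$, and hence $\Perf(Y)$.

\emph{Step 2: the boundary.} Let $K$ be the Koszul algebra on $\overline G$ of the cosection $\bigwedge^d\sE_0\otimes\det Q^{-1}\to\sO$. Its support is the complement of $U$. Put $J=\cofib(K^\vee\to\sO)$, where the map is dual to the unit. The map $\sO\to J$ is an equivalence on $U$. It becomes zero after tensoring with $K$, because the multiplication of $K$ splits the map $K\otimes K^\vee\to K$. Hence
\[
\jmath_*\sO_U\simeq\colim_tJ^{\otimes t}.
\]

We claim that for $M\in\Perf(\overline G)$, the objects $\pr_*(M\otimes J^{\otimes t})$ are bounded below uniformly in $t$. Each $J^{\otimes t}$ is a finite extension of shifts of bundles $\sV\otimes\det Q^k$, with $k\ge0$ and $\sV$ a vector bundle on $X$. So it suffices to bound $\pr_*(M\otimes\det Q^k)$ uniformly for $k\ge0$.

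For this we may assume that $X$ is affine and the $\sE_i$ are free, and we may pull back to $X\times B\GG_m$. Let $V=\bigoplus_j\sE_{2j}$, with $\sE_{2j}$ in weight $j\ge0$. The pullback of $\overline G$ has an equivariant quasi-smooth closed immersion into $\PP(\bigwedge^dV)$, under which $\det Q=\sO(1)$. The pushforward of $M$ is perfect. It therefore lies in the thick subcategory generated by finitely many twists of line bundles $\sO(i)$ by characters. For each $i$, and for all but finitely many $k\ge0$, the cohomology of $\sO(i+k)$ is $\Sym^{i+k}(\bigwedge^dV)$, which has non-negative weights. This proves the claim.

By the claim, the colimit $\pr_*(M\otimes\jmath_*\sO_U)=\colim_t\pr_*(M\otimes J^{\otimes t})$ needs no completion, so it commutes with $\Tot$. Together with \eqref{eq:maps} and \eqref{eq:open}, this gives
\begin{equation}\label{eq:loc}
\colim_t\overline{\Map}(M,\ M'\otimes J^{\otimes t})\simeq\Map_Y(\rho M,\rho M').
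\end{equation}

\emph{Step 3: localization.} Let $\cN=\ker\rho$. The cofiber of $M'\to M'\otimes J^{\otimes t}$ lies in $\cN$. By \eqref{eq:loc}, the ind-object $(M'\otimes J^{\otimes t})_t$ is right orthogonal to $\cN$. So the left side of \eqref{eq:loc} is the mapping spectrum in $\cPerf(\sE;d)/\cN$. Thus $\rho$ induces a fully faithful functor on this quotient. Its image generates $\Perf(Y)$ by Step 1, which proves (2).

Under the hypothesis of (3), the map $\sE_0\to\tE$ is surjective on $\pi_0$. So $U=\overline G$, and $\rho$ is an equivalence by \eqref{eq:open}. The flag scheme of $\tE$ is likewise affine over the product of $\fB$ with the flag bundle of $\sE_0$. The maps $p$ and $q$ are given by maps of these bundles together with maps of the algebras $\widetilde\sA$. On bounded below modules, $\Tot$ commutes with pullback and pushforward along the former, and with extension and restriction of scalars along the latter. Hence $\rho$ commutes with $\Psi_s$ and $\Psi_s^L$.

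So $\rho$ sends each component in (1) into the corresponding component of Theorem \ref{thm:tame}. Since both are semiorthogonal decompositions of the same category, the components are equal.
\end{proof}

\subsection{Serre's theorem}
It is observed in \cite[\S5.2]{J22a} that the generalized Serre theorem fails for $\PP(\sE)$ when $\sE$ is a three-term complex, and it is suggested that it may hold for some variant of $\PP(\sE)$. The compactification is such a variant.

\begin{corollary}\label{cor:serre}
Let $\sE$ be a resolved complex of any rank $r$, and let $d=1$. Let $\mathscr{D}=\Tot(\det\tE)$, which is an even shift of a line bundle. For every $k\in\ZZ$ there is a fiber sequence
\[
\Sym^k\sE\to\Tot\pr_*\sO(k)\to\big(\Sym^{-r-k}\sE\otimes\mathscr{D}\big)^\vee[1-r],
\]
where negative symmetric powers are zero.
\end{corollary}

\begin{proof}
For the two-term complex $\tE$ on $X\times\fB$, this sequence is \cite[Theorem 5.6]{J22a}. Apply the exact symmetric monoidal functor $\Tot$ on perfect complexes, which commutes with $\Sym^k$ over $\QQ$.
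\end{proof}

\begin{example}\label{eg:depends}
On $X=\Spec\QQ$, resolve the zero complex by $\QQ\xrightarrow{\sim}\QQ$ in degrees $2$ and $1$. Then $\mathscr{D}=\QQ[2]$. Corollary \ref{cor:serre} with $k=0$ gives $\overline{\Map}(\sO,\sO)\simeq\QQ\oplus\QQ[-1]$. So $\cPerf(\sE;1)\ne0$, although $\PP(\sE)$ is empty. In particular, the compactification depends on the resolution.
\end{example}

\section{Applications}\label{sec:app}

\begin{corollary}[Maximality]
Let $X$ be a qcqs derived scheme, and let $\sE$ be perfect of Tor-amplitude in $[0,1]$ and rank $r\ge0$. Then every $X$-linear semiorthogonal decomposition of a component of \eqref{eq:quot} comes from a decomposition of the corresponding scheme into disjoint open subsets.
\end{corollary}

\begin{proof}
The complex $\sE^\vee[1]$ has rank $-r\le0$, so Corollary \ref{cor:global} applies.
\end{proof}

\begin{corollary}[Modules]
Let $M$ be a finitely generated module over a Noetherian local ring of any characteristic. The category of perfect complexes on the derived projectivization $\PP(M)$ has a nontrivial semiorthogonal decomposition if and only if $M$ is not cyclic, has projective dimension at most one, and has positive rank.
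\end{corollary}

\begin{proof}
A minimal free resolution with no term in degree two has length at most one. So $M$ is perfect and tame exactly when it has projective dimension at most one. Apply Theorem \ref{thm:range} with $d=1$.
\end{proof}

Let $S$ be a smooth connected complex projective variety, let $X=\Hilb_n(S)\times S$, and let $\sI$ be the universal ideal sheaf. The derived scheme $\PP(\sI)$ is a Hecke correspondence, and its classical truncation is the nested Hilbert scheme $\Hilb_{n,n+1}(S)$. For surfaces it is decomposed by the projectivization formula \cite[\S8]{J22a}.

\begin{corollary}[Hecke correspondences]
If $\dim S\ge3$, then $\Perf(\PP(\sI))$ has no nontrivial $X$-linear semiorthogonal decomposition. However, for any finite locally free resolution of $\sI$, it is a Verdier quotient, up to summands, of the proper category
\[
\cPerf(\sI;1)=\big\langle\cPerf(\sI^\vee[1];1),\ \Perf(X)\big\rangle .
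\]
\end{corollary}

\begin{proof}
Consider a point $(Z,x)$ of $X$. If $x\notin Z$, then $\pi_0(\sI\otimes\kappa)$ is one-dimensional. If $x\in Z$, then $\sO_{Z,x}$ has projective dimension $\dim S\ge3$, so $\pi_2(\sI\otimes\kappa)\ne0$. Thus \eqref{eq:cond} fails everywhere. The scheme $\PP(\sI)$ is connected, since it is proper with nonempty connected fibers over the connected scheme $X$. The first claim now follows from Corollary \ref{cor:global}. The second is Theorem \ref{thm:compact} with $r=d=1$.
\end{proof}

\begin{thebibliography}{J22b}

\bibitem[BN]{BN} D. Ben-Zvi and D. Nadler, \emph{Loop spaces and connections}, J. Topol. 5 (2012), 377--430.

\bibitem[BS]{BS} M. K. Brown and P. Sridhar, \emph{Orlov's theorem for dg-algebras}, arXiv:2312.17422.

\bibitem[Ca]{Ca} H. Cartan, \emph{Alg\`ebres d'Eilenberg--MacLane et homotopie}, S\'eminaire Henri Cartan 7 (1954/55).

\bibitem[Ch]{Ch} H. Chen, \emph{Categorical cyclic homology and filtered $\mathcal D$-modules on stacks: Koszul duality}, arXiv:2301.06949.

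\bibitem[DP]{DP} A. Dold and D. Puppe, \emph{Homologie nicht-additiver Funktoren. Anwendungen}, Ann. Inst. Fourier 11 (1961), 201--312.

\bibitem[Ef]{Ef} A. I. Efimov, \emph{Derived categories of Grassmannians over integers and modular representation theory}, arXiv:1410.7462.

\bibitem[J22a]{J22a} Q. Jiang, \emph{Derived projectivizations of complexes}, arXiv:2202.11636.

\bibitem[J22b]{J22b} Q. Jiang, \emph{Derived Grassmannians and derived Schur functors}, arXiv:2212.10488.

\bibitem[J23]{J23} Q. Jiang, \emph{Derived categories of derived Grassmannians}, arXiv:2307.02456.

\bibitem[JZ]{JZ} Q. Jiang and S. Zong, \emph{Flag correspondences between derived Grassmannians: Clifford relations and flops}, arXiv:2611.38859.

\bibitem[KO]{KO} K. Kawatani and S. Okawa, \emph{Nonexistence of semiorthogonal decompositions and sections of the canonical bundle}, arXiv:1508.00682.

\bibitem[Kuz]{Kuz} A. Kuznetsov, \emph{Base change for semiorthogonal decompositions}, Compos. Math. 147 (2011), 852--876.

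\bibitem[LS]{LS} A. C. L\'opez Mart\'in and F. Sancho de Salas, \emph{Indecomposability of derived categories for arbitrary schemes}, arXiv:2301.06818.

\bibitem[Ok]{Ok} S. Okawa, \emph{Semiorthogonal indecomposability of minimal irregular surfaces}, arXiv:2304.14048.

\bibitem[Pr]{Pr} A. Preygel, \emph{Thom--Sebastiani and duality for matrix factorizations}, arXiv:1101.5834.

\bibitem[Ra]{Ra} A. Raksit, \emph{Hochschild homology and the derived de Rham complex revisited}, arXiv:2007.02576.

\bibitem[Tod]{Tod} Y. Toda, \emph{Derived categories of Quot schemes of locally free quotients via categorified Hall products}, arXiv:2110.02469.

\bibitem[TV]{TV} B. To\"en and G. Vezzosi, \emph{Algebraic foliations and derived geometry II: the Grothendieck--Riemann--Roch theorem}, arXiv:2007.09251.

\end{thebibliography}
\end{document}
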